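# Parametric Polymorphism in Algebraic Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a model of the polymorphic intuitionistic/linear lambda calculus with fixed points that is extensional, relationally parametric and fully abstract, and in which every type is an $\omega$-algebraic domain. Its maps are stable in the sense of Berry. A variant gives the simple types their usual stable interpretation, and so solves Reynolds' problem of a parametric domain-theoretic model within stable domain theory. We then show that once a parallel convergence test is added to the calculus, there is no fully abstract model in algebraic domains at all, whatever the function spaces. Thus the situation familiar from PCF is reversed: with polymorphism, it is the parallel language that has no algebraic fully abstract model.

## Introduction

When Reynolds introduced relational parametricity [Rey83], he also posed the problem of combining it with recursion. In the form recorded by Birkedal, Møgelberg and Petersen [BMP06], one asks for a model of second-order lambda calculus with a polymorphic fixed point combinator $Y$ in which

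1. types denote domains, $Y$ computes least fixed points, and the simply typed fragment has its standard meaning;
2. every term preserves admissible relations;
3. every element of a polymorphic type preserves them too, whether or not it is definable.

Plotkin [Plo93] proposed to work in a linear calculus, now called $\mathrm{PILL}_Y$, where parametricity and fixed points together solve recursive type equations. The logic LAPL of [BMP06] makes this precise.

The known models each give up something. Those of Girard [Gir86] and of Coquand, Gunter and Winskel [CGW89] consist of algebraic domains, but are not parametric. The parametric models of Plotkin [Plo93, BMP07] and of Rosolini and Simpson [RS04] replace algebraic domains by partial equivalence relations or by domains in intuitionistic set theory. The term models of Pitts [Pit00] and of Bierman, Pitts and Russo [BPR00] are parametric and fully abstract, but provide neither general limits nor finite approximations. Laird's game model [Lai13] is fully abstract for a different language, which has general references.

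For simple types, Milner [Mil77] showed how to turn a term model into a fully abstract model in algebraic domains, and Berry [Ber79] studied its stable order. Milner's construction, like that of O'Hearn and Riecke [OR95], relies on definable finite projections converging to the identity. These are built by induction on types, and the induction has no clause for a type variable.

This paper constructs the domains without such projections. We complete the term model under directed joins and connected meets at once. A compact element then appears as the meet of a connected set of programs that pass a given test. The result (Theorem 2.11) is a fully abstract model of $\mathrm{PILL}_Y$ in $\omega$-algebraic L-domains which satisfies LAPL, identity extension and extensionality. To our knowledge no model in algebraic domains with these parametricity properties was known, even without full abstraction.

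A variant (Theorem 2.12) meets all three of Reynolds' conditions in their stable reading. The standard meaning of a simple type is then its stable one, and admissible relations are closed under connected meets as well as directed joins.

One might hope to do the same with Scott's semantics by adding a parallel operation, as Plotkin did for PCF [Plo77]. We prove that this is impossible (Theorem 3.5). With a parallel convergence test, one explicit type with a single outermost quantifier fails to be algebraic in every fully abstract model. The proof makes no assumption of extensionality, parametricity or fullness of function spaces.

Several ingredients are classical. Stability is due to Berry [Ber78], and for its formulation by connected meets see Taylor [Tay90]. Our derivation of identity extension is in the spirit of [Pit00]. The negative result uses Erdős' graphs of large girth and chromatic number [Erd59], much as they are used to refute finite dualities for graph homomorphisms [HN04]. Its closest analogue is the topological incompleteness of the untyped lambda calculus [HR92].

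### Outline

Section 1 fixes the calculus and the notion of model. Section 2 constructs the parametric model. Section 3, which is independent of Section 2, treats the parallel calculus.

## 1. The calculus and its models

### 1.1 $\mathrm{PILL}_Y$

We use the calculus of [BMP06]. Its types are
$$\sigma ::= \alpha \mid I \mid \sigma\otimes\sigma \mid \sigma\multimap\sigma \mid\ !\sigma \mid \textstyle\prod\alpha.\sigma ,$$
and $\sigma\to\tau$ abbreviates $!\sigma\multimap\tau$. Terms have intuitionistic and linear variables. The introduction forms are $\star$, $t\otimes u$, $\lambda^\circ x.t$, $!t$ and $\Lambda\alpha.t$. The eliminations are application, type application, and a *let* for each of $I$, $\otimes$ and $!$. There is a constant $Y:\prod\alpha.(\alpha\to\alpha)\to\alpha$. *External equality* is generated by the $\beta$- and $\eta$-rules, the commuting conversions and the fixed point equation.

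We write $\lambda x.t$ for intuitionistic abstraction, $f\cdot t$ for $f(!t)$, and $t;u$ for "let $\star$ be $t$ in $u$". Put
$$\Omega_\sigma=Y\sigma\cdot(\lambda x.x),\qquad Y^n=\Lambda\alpha.\lambda f.\,f^n(\Omega_\alpha),$$
where $f^n$ is the $n$-th iterate of $f\cdot(-)$.

The calculus $\mathrm{PILL}_Y^\vee$ has in addition a constant $\vee:I\to I\to I$, written infix, with the equations $\star\vee t=\star=t\vee\star$. This is parallel-or at the unit type.

### 1.2 Convergence

A closed term of type $I$ *converges* if it is externally equal to $\star$. Closed terms $t,u:\sigma$ are *contextually equivalent*, written $t\approx u$, if for every term $k:I$ in one intuitionistic variable of type $\sigma$, the term $k(t)$ converges exactly when $k(u)$ does. Open terms are equivalent if the closed terms obtained by abstracting all their variables are.

We use two known, non-parametric models as tools.

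* The coherence space model $\mathbf C$ of second-order linear logic [Gir86, Gir87] interprets $\mathrm{PILL}_Y$. A closed type denotes the set of cliques of a coherence space, ordered by inclusion. A term denotes a stable function of its variables, that is, a continuous function preserving meets of bounded pairs.
* The model $\mathbf S$ of [CGW89] interprets closed types as Scott domains, open types as continuous functors on embeddings, and $\prod$ by continuous sections. We read $\multimap,\otimes,!$ as the continuous functors of strict function space, smash product and lifting. Then $\sigma\to\tau$ is the domain of all continuous functions. With $\vee$ as join, $\mathbf S$ interprets $\mathrm{PILL}_Y^\vee$.

Both models are sound for external equality. In both, $I$ is $\{\bot<\top\}$ with $\star=\top$, terms are strict in each linear variable, $\Omega$ denotes $\bot$, and $Y$ denotes the join of the $Y^n$.

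**Lemma 1.1.** *In either model, a closed term of type $I$ denotes $\top$ iff it converges.*

*Proof.* One direction is soundness. Suppose $t$ denotes $\top$. Let $\omega$ be a fresh variable with the type of $Y$, and form $t_n$ by replacing $Y$ with $\Lambda\alpha.\lambda f.f^n(\omega\alpha\cdot f)$. Substituting $Y$ for $\omega$ in $t_n$ gives a term externally equal to $t$. By continuity, some $t_n$ denotes $\top$ at $\omega=\bot$.

Reduce this $t_n$ by the $\beta$-rules and the equations for $\vee$. Reduction terminates: the usual encoding of $I,\otimes,!$ in second-order lambda calculus, with $\vee$ sent to the constant function with value $\star$, turns each step into at least one $\beta$-step.

Consider normal terms whose only free variable is $\omega$. By induction, such a term denotes $\bot$ at $\omega=\bot$, unless it is an introduction form or is $\vee$ applied to at most one argument. Indeed, eliminations are strict in their principal argument. In a normal application of $\vee$ to two arguments, either one argument denotes $\bot$, or they are $!a$ and $!b$ with $a,b$ both denoting $\bot$. So the normal form of $t_n$ is $\star$. ∎

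In particular, terms with the same denotation in either model are contextually equivalent.

### 1.3 Algebras and models

An *operation* is a term $M:\tau$ in a context of intuitionistic variables $x_1:\sigma_1,\dots,x_n:\sigma_n$, with no free type variables. A term with linear variables is regarded as an operation by making those variables intuitionistic.

An *algebra* $E$ consists of a set $E_\sigma$ for each closed type and a function $M^E:\prod_iE_{\sigma_i}\to E_\tau$ for each operation, such that variables are projections and substitution is composition. We usually omit the superscript.

A *polynomial* is an operation with some arguments fixed to elements of $E$. A *test* is a polynomial with values in $E_I$. A *pure test* is a unary operation of result type $I$.

The closed terms modulo $\approx$ form an algebra $T$. By Lemma 1.1, $T_I=\{\bot,\top\}$, where $\bot=\Omega_I$ and $\top=\star$ are distinct.

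**Definition 1.2.** A *model* is an algebra $D$ of pointed directed-complete partial orders and continuous functions, which identifies externally equal operations, and in which $Y\sigma\cdot f$ is the least fixed point of $a\mapsto f\cdot a$. A term with type variables is interpreted by the family of its instances at closed types. The model is *fully abstract* if two terms in the same context have the same interpretation exactly when they are contextually equivalent.

The definition is deliberately weak, which strengthens the negative result. The model of Section 2 is also extensional, and so is an environment model in the style of [BMM90].

An *$\omega$-algebraic L-domain* is a pointed algebraic dcpo with countably many compact elements, in which every principal ideal is a complete lattice.

## 2. A parametric model in algebraic domains

In this section the calculus is $\mathrm{PILL}_Y$. We enlarge $T$ as far as possible by joins and meets that respect all tests, and then show that the result is algebraic and parametric.

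### 2.1 Stable algebras

**Definition 2.1.** A *stable algebra* is an algebra $E$ with a preorder $\le$ on each $E_\sigma$ such that

* (S1) $E_I=\{\bot,\top\}$, where $\bot=\Omega_I$, $\top=\star$ and $\top\not\le\bot$;
* (S2) all operations are monotone;
* (S3) if $p$ is a binary test, $a\le a'$, $b\le b'$ and $p(a,b')=p(a',b)=\top$, then $p(a,b)=\top$.

**Lemma 2.2.** *Let $\prec$ be a reflexive relation on each set of an algebra. Suppose that it satisfies (S1) and (S3) and is preserved by unary polynomials. Then its transitive closure makes the algebra stable.*

*Proof.* (S1) is clear, and (S2) follows by changing one argument at a time. For (S3), take chains $a=a_0\prec\dots\prec a_m=a'$ and $b=b_0\prec\dots\prec b_n=b'$. By monotonicity, $p(a_i,b_j)=\top$ whenever $i=m$ or $j=n$. Downward induction on $i+j$, using (S3) for $\prec$, gives this for all $i,j$. ∎

On $T$, let $t\prec u$ mean that $t=h(\bot)$ and $u=h(\top)$ for some operation $h$ with one argument of type $I$. This relation is reflexive and preserved by polynomials. It satisfies (S1) and (S3) because operations from $I$ or $I\times I$ to $I$ are monotone and stable in $\mathbf C$. So $T$ is a stable algebra, and $\bot\le\top$ in it.

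A subset of a preorder is *connected* if it is nonempty and any two of its elements are joined, inside it, by a finite zigzag of comparabilities. Monotone images and finite products of connected sets are connected.

**Lemma 2.3.** *Let $p$ be an $n$-ary test on a stable algebra. If $p$ is $\top$ on a connected set $Z$ of $n$-tuples, then it is $\top$ on the product of the projections of $Z$.*

*Proof.* Call a tuple *good* if $p$ is $\top$ there. A *move* replaces one coordinate by a comparable element. Suppose a good tuple admits moves in two different coordinates, each leading to a good tuple. Then making both moves gives a good tuple. This follows from monotonicity if one move is upward, and from (S3) if both are downward.

For a good tuple $\vec a$, consider the elements that give a good tuple when put in place $i$. Let $A_i(\vec a)$ be the connected component of $a_i$ among them. Applying the previous observation along a zigzag shows that a move between good tuples leaves each $A_i$ unchanged.

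Hence the tuples reachable from $\vec a$ by such moves are exactly those of $\prod_iA_i(\vec a)$. Two comparable good tuples are joined by such moves, so for $\vec a\in Z$ this product contains $Z$. ∎

We shall often use the following special case.

> $(\ast)$ Let $A$ and $B$ be finite products of connected sets, with $a\in A$ and $b\in B$. A test that is $\top$ on $A\times\{b\}$ and on $\{a\}\times B$ is $\top$ on $A\times B$.

### 2.2 Hulls

Let $E$ be a stable algebra. An upper bound $a$ of a directed set $X$ is an *exact join* of $X$ if $p(a)=\max_{x\in X}p(x)$ for every unary test $p$. A lower bound $a$ of a connected set $X$ is an *exact meet* of $X$ if $p(a)=\min_{x\in X}p(x)$ for every unary test $p$. A subset of $E_\sigma$ is *complete* if it contains all exact joins of its directed subsets and all exact meets of its connected subsets.

A stable algebra $E'$ *extends* $E$ if $E$ is a subalgebra of $E'$, the preorder of $E'$ contains that of $E$, and exact joins and meets of $E$ remain exact in $E'$.

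**Definition 2.4.** A *hull* is an extension $E$ of $T$ which is

* *separated*: elements that agree on all pure tests are equal;
* *generated*: the only complete subset of $E_\sigma$ containing $T_\sigma$ is $E_\sigma$.

The algebra $T$ is itself a hull. The preorder of a hull is a partial order, by separation.

**Lemma 2.5.** *Operations that are equal on $T$ are equal on every hull.*

*Proof.* The set on which two unary tests agree is complete. Applying this to one coordinate at a time, two tests that agree on tuples from $T$ agree everywhere. Given operations $M,N$ that are equal on $T$, apply this to $k\circ M$ and $k\circ N$ for each pure test $k$, and use separation. ∎

So every hull satisfies external equality, and terms are strict in their linear variables. Moreover $\Omega_\sigma=(\bot;a)\le(\top;a)=a$, so $\Omega_\sigma$ is the least element. We write it $\bot$.

### 2.3 Germs

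Fix a hull $E$. We now adjoin all the missing joins and meets to it in one step.

A *germ* of type $\sigma$ is a nonempty family $\mathfrak a$ of connected subsets of $E_\sigma$, such that the intersection of any two members contains a member. It is meant to stand for the join, over $A\in\mathfrak a$, of the meets of the sets $A$. An element $a$ is identified with the germ $\{\{a\}\}$. Operations act on germs by
$$M(\mathfrak a_1,\dots,\mathfrak a_n)=\{M(A_1\times\dots\times A_n) : A_i\in\mathfrak a_i\}.$$

A *box* of a tuple $\vec{\mathfrak a}$ is a product $A_1\times\dots\times A_n$ with $A_i\in\mathfrak a_i$. For an operation $p$ of result type $I$, write $\vec{\mathfrak a}\models p$ if $p$ is $\top$ on some box of $\vec{\mathfrak a}$. Write $\mathfrak a\equiv\mathfrak b$ if the two germs satisfy the same pure tests. Write $\mathfrak a\sqsubseteq\mathfrak b$ if for each $A\in\mathfrak a$, some $B\in\mathfrak b$ is contained in the upward closure ${\uparrow}A$.

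**Lemma 2.6.** *Let $p$ be an operation of result type $I$.*

1. *$(M_1(\vec{\mathfrak a}),\dots,M_n(\vec{\mathfrak a}))\models p$ iff $\vec{\mathfrak a}\models p(M_1,\dots,M_n)$.*
2. *$(\vec{\mathfrak a},\vec{\mathfrak b})\models p$ iff $\vec{\mathfrak a}$ has a box $A$ such that $(a,\vec{\mathfrak b})\models p$ for all $a\in A$.*
3. *If $a$ is an exact join of $X$, then $(a,\vec{\mathfrak b})\models p$ iff $(x,\vec{\mathfrak b})\models p$ for some $x\in X$. The same holds for exact meets, with "all" in place of "some".*
4. *If $\mathfrak a\equiv\mathfrak a'$, then $(\mathfrak a,\vec{\mathfrak b})\models p$ iff $(\mathfrak a',\vec{\mathfrak b})\models p$.*
5. *Let $\mathfrak a\sqsubseteq\mathfrak a'$ and $\mathfrak b\sqsubseteq\mathfrak b'$. If $(\mathfrak a,\mathfrak b',\vec{\mathfrak c})\models p$ and $(\mathfrak a',\mathfrak b,\vec{\mathfrak c})\models p$, then $(\mathfrak a,\mathfrak b,\vec{\mathfrak c})\models p$.*

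*Proof.* (1) From left to right, choose a box of $\vec{\mathfrak a}$ inside the $n$ boxes that witness the left side. Conversely, suppose $p(M_1,\dots,M_n)$ is $\top$ on a box $A$. Apply Lemma 2.3 to the connected set $\{(M_1(a),\dots,M_n(a)):a\in A\}$.

(2) Left to right is clear. Conversely, fix $a_0\in A$ and a box $B$ of $\vec{\mathfrak b}$ such that $p$ is $\top$ on $\{a_0\}\times B$. Let $a_1\in A$ be comparable with $a_0$. Any two boxes of $\vec{\mathfrak b}$ intersect, so $p(a_1,b)=\top$ for some $b\in B$. By $(\ast)$, $p$ is $\top$ on $\{a_1\}\times B$. Continuing along zigzags, $p$ is $\top$ on $A\times B$.

(3) In each case one direction is monotonicity. Let $a$ be an exact join, and suppose $p$ is $\top$ on $\{a\}\times B$. Choose $b\in B$. Exactness gives $x\in X$ with $p(x,b)=\top$. Since $\{x,a\}$ is connected, $(\ast)$ shows that $p$ is $\top$ on $\{x\}\times B$.

Now let $a$ be an exact meet, and suppose $(x,\vec{\mathfrak b})\models p$ for all $x\in X$. By (2) applied to the germ $\{X\}$, the operation $p$ is $\top$ on some $X\times B$. By exactness it is $\top$ on $\{a\}\times B$.

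(4) If $\vec{\mathfrak b}$ consists of elements of $T$, this is the definition of $\equiv$. By (3), the elements of $E$ that may be put in any one coordinate of $\vec{\mathfrak b}$, with the equivalence remaining true, form a complete set. Since $E$ is generated, the equivalence extends one coordinate at a time to all tuples from $E$. The general case follows by applying (2) to the boxes of $\vec{\mathfrak b}$.

(5) Choose witnesses $A\times B'\times C$ and $A'\times B\times C$ with a common box $C$. Shrink $A'$ and $B'$ so that $A'\subseteq{\uparrow}A$ and $B'\subseteq{\uparrow}B$. Then $p$ is also $\top$ on $A'\times B'\times C$. The union of these three products is connected, and Lemma 2.3 shows that $p$ is $\top$ on $A\times B\times C$. ∎

Let $E^+_\sigma$ be the set of germs modulo $\equiv$, preordered by the transitive closure of the image of $\sqsubseteq$.

**Proposition 2.7.** *$E^+$ is a hull extending $E$. For each connected $A\subseteq E_\sigma$, the germ $\{A\}$ is an exact meet of $A$ in $E^+$.*

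*Proof.* By Lemma 2.6(1) and (4), operations are well defined on classes and substitution is composition.

A germ of type $I$ has a least member, which is $\{\bot\}$, $\{\top\}$ or $\{\bot,\top\}$. In the last case the germ is equivalent to $\bot$, by monotonicity. So $E^+_I=\{\bot,\top\}$, and $p(\vec{\mathfrak a})=\top$ in $E^+$ exactly when $\vec{\mathfrak a}\models p$. In particular $E^+$ is separated. Since $E$ is separated, it is a subalgebra of $E^+$.

Operations preserve $\sqsubseteq$ in each argument. If $\mathfrak a\sqsubseteq\mathfrak b$, then $\mathfrak b$ satisfies every pure test that $\mathfrak a$ satisfies. Together with Lemma 2.6(5), this verifies the hypotheses of Lemma 2.2, so $E^+$ is stable. Its order contains that of $E$, and exactness is preserved by Lemma 2.6(3). Hence $E^+$ extends $E$.

The germ $\{A\}$ is a lower bound of $A$, and it is an exact meet by Lemma 2.6(2). For any germ $\mathfrak a$, the germs $\{A\}$ with $A\in\mathfrak a$ form a directed set. The germ $\mathfrak a$ is an upper bound of this set, and is an exact join by the definition of $\models$.

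Finally, take a complete subset of $E^+_\sigma$ containing $T_\sigma$. Its intersection with $E_\sigma$ is complete in $E$, so it contains $E_\sigma$. It therefore contains every $\{A\}$, and then every germ. ∎

The algebra $E^+$ may again lack joins and meets, because passing to the quotient creates new directed and connected sets. We deal with this by a maximality argument.

Identify each element of a hull with the set of pure tests it satisfies. The hulls then form a set, partially ordered by extension. The union of a nonempty chain of hulls is a hull extending each of them. Indeed, (S1)–(S3) and separation involve finitely many elements at a time. Exactness is preserved because each test has finitely many parameters. Generation follows by intersecting a complete subset with each member of the chain.

By Zorn's lemma there is a maximal hull. **Fix one, and call it $D$.** By Proposition 2.7, $D^+=D$, including the order.

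### 2.4 The domains

**Lemma 2.8.** *In $D$, every directed set has a least upper bound and every connected set has a greatest lower bound, and these are exact. Operations preserve them, jointly in all arguments.*

*Proof.* A connected set $X$ has the exact meet $\{X\}\in D^+=D$. Every lower bound $b$ of $X$ satisfies $b\sqsubseteq\{X\}$.

For directed $X$, consider the germ $\mathfrak a=\{{\uparrow}x:x\in X\}$. We have $x\sqsubseteq\mathfrak a\sqsubseteq b$ for every $x\in X$ and every upper bound $b$ of $X$. A test is $\top$ on ${\uparrow}x$ iff it is $\top$ at $x$, so $\mathfrak a$ is exact.

Let $Z$ be a connected set of tuples, $M$ an operation and $k$ a pure test. By exactness in each coordinate, $k(M(\bigwedge Z))=\top$ iff $k\circ M$ is $\top$ on the product of the projections of $Z$. By Lemma 2.3, this holds iff $k\circ M$ is $\top$ on $Z$, that is, iff $k(\bigwedge M(Z))=\top$. Separation gives $M(\bigwedge Z)=\bigwedge M(Z)$. For directed sets, use exactness in each coordinate, followed by directedness and separation. ∎

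**Proposition 2.9.** *Each $D_\sigma$ is an $\omega$-algebraic L-domain, and $D$ is a model.*

*Proof.* Let $k$ be a pure test with $k(a)=\top$. Let $a_k$ be the meet of the connected component of $a$ in $k^{-1}(\top)$. By exactness $k(a_k)=\top$, so $a_k$ is the least element of that component.

The element $a_k$ is compact. Suppose $a_k\le\bigvee X$ with $X$ directed. Then $k(x)=\top$ for some $x\in X$. The zigzag $a_k\le\bigvee X\ge x$ puts $x$ in the component, so $a_k\le x$.

The elements $a_k$, for fixed $a$, form a directed set. The constant test $\star$ supplies one of them, and $a_k,a_j\le a_{k;j}$ because $a_{k;j}$ lies below $a$ and satisfies both $k$ and $j$. Their join lies below $a$ and satisfies every pure test that $a$ satisfies. By separation it equals $a$. Thus $D_\sigma$ is algebraic, and every compact element has the form $a_k$.

Consider the set of those $a$ such that, for every pure test $k$ true at $a$, the component of $a$ in $k^{-1}(\top)$ meets $T_\sigma$. This set contains $T_\sigma$. It is also complete: if $k$ is true at an exact join or meet $a$ of $X$, then it is true at some $x\in X$, and $x$ is comparable with $a$. So the set is all of $D_\sigma$. Every compact element is therefore $t_k$ for some $t\in T_\sigma$, and there are countably many of these.

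For $X\subseteq{\downarrow}a$, the set $X\cup\{a\}$ is connected and so has a meet. Hence ${\downarrow}a$ is a complete lattice.

It remains to treat $Y$. The operations
$$\Lambda\alpha.\lambda f.f^n(x;f\cdot\Omega_\alpha)\qquad\text{and}\qquad \Lambda\alpha.\lambda f.f^n(x;Y\alpha\cdot f)$$
in the variable $x:I$ show that $Y^n\le Y^{n+1}$ and $Y^n\le Y$ in $T$. By continuity in $\mathbf C$, $Y$ is an exact join of the $Y^n$ in $T$, and hence in $D$. So $Y\sigma\cdot f=\bigvee_nf^n(\bot)$ for every $f\in D_{\sigma\to\sigma}$. ∎

### 2.5 Parametricity

Call $R\subseteq D_\tau\times D_{\tau'}$ *admissible* if it contains $(\bot,\bot)$ and is closed under directed joins and connected meets. Equality and the total relation are admissible. Admissibility is preserved by converse and by arbitrary intersections. By Lemma 2.8, it is also preserved by inverse image along a pair of strict unary polynomials.

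Given admissible relations $\vec\rho$ for the free variables of a type $\sigma$, define $\sigma[\vec\rho]$ by induction.

* $\alpha_i[\vec\rho]=\rho_i$.
* $(\sigma\multimap\tau)[\vec\rho]$ relates $f,g$ iff $(fa,gb)\in\tau[\vec\rho]$ for all $(a,b)\in\sigma[\vec\rho]$.
* $(\prod\alpha.\sigma)[\vec\rho]$ relates $a,b$ iff $(a\tau,b\tau')\in\sigma[\vec\rho,R]$ for all closed $\tau,\tau'$ and all admissible $R$ between them.
* $I[\vec\rho]$ is the least admissible relation containing $(\star,\star)$.
* $(!\sigma)[\vec\rho]$ is the least admissible relation containing $(!a,!b)$ for all $(a,b)\in\sigma[\vec\rho]$.
* $(\sigma\otimes\tau)[\vec\rho]$ is the least admissible relation containing $(a\otimes a',b\otimes b')$ for all $(a,b)\in\sigma[\vec\rho]$ and $(a',b')\in\tau[\vec\rho]$.

All these relations are admissible, and the definition commutes with substitution of types. Application is strict in its argument, so the pairs $(z,z')$ with $(fz,gz')\in\tau[\vec\rho]$ form an admissible relation. Hence
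$$(f,g)\in(\sigma\to\tau)[\vec\rho]\iff(f\cdot a,\,g\cdot b)\in\tau[\vec\rho]\ \text{ for all }(a,b)\in\sigma[\vec\rho].\tag{1}$$

**Lemma 2.10.** *For every term $t:\sigma$ and all admissible $\vec\rho$, the two corresponding instances of $t$ send related environments to elements related by $\sigma[\vec\rho]$.*

*Proof.* Use induction on $t$. Variables, introduction forms and the two applications follow from the definitions and the $\beta$-rules.

For a *let*, fix related environments. Consider the pairs $(z,z')$ which give related results when used as principal argument. They form an admissible relation, since *let* is strict in that argument. By the $\beta$-rule and the induction hypothesis, this relation contains the generating pairs for $I$, $!$ or $\otimes$. It therefore contains all related pairs.

For $Y$, use (1). If $f,g$ are related at $\alpha\to\alpha$, then all pairs $(f^n(\bot),g^n(\bot))$ are related, and so are their joins. ∎

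**Theorem 2.11.** *$\mathrm{PILL}_Y$ has a fully abstract model $D$ in $\omega$-algebraic L-domains, with all operations preserving directed joins and connected meets. With the admissible relations above, $D$ satisfies LAPL together with the following principles.*

* *Identity extension: $\sigma[\vec\rho]$ is equality whenever every $\rho_i$ is equality.*
* *Extensionality: elements of $\sigma\multimap\tau$, $\sigma\to\tau$ and $\prod\alpha.\sigma$ are determined by their applications.*

*In particular, every element of every polymorphic type is parametric.*

*Proof.* First let $\sigma$ be closed. The set of $a$ with $(a,a)\in\sigma[\,]$ is complete, and contains $T_\sigma$ by Lemma 2.10. So it is $D_\sigma$.

Conversely, let $(a,b)\in\sigma[\,]$. For each pure test $k$, Lemma 2.10 puts $(k(a),k(b))$ in $I[\,]$, which is contained in equality. By separation $a=b$. Thus $\sigma[\,]$ is equality. Identity extension for open types follows by substitution, since equality on $D_\tau$ is $\tau[\,]$.

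If $fa=ga$ for all $a$, then $f,g$ are related by $(\sigma\multimap\tau)[\,]$, and so are equal. The same argument works for $\to$, using (1). If $a\tau=b\tau$ for all closed $\tau$, then $(a,b)$ is related at $\prod\alpha.\sigma$ because $(a,a)$ is, and again $a=b$. This proves extensionality.

By extensionality and the $\beta$-rules, two terms have the same interpretation iff their closures do. Since $T$ is a subalgebra of $D$, this happens iff they are contextually equivalent.

To interpret LAPL, read its connectives classically. Type variables range over closed types, relation variables over all relations, and admissible relation variables over the admissible ones. The formation rules for admissible relations follow from the closure properties listed above. The axiom for $Y$ is a case of Lemma 2.10.

The remaining axioms describe $\sigma[\vec\rho]$, and they are our definitions except at $I$, $\otimes$ and $!$. There [BMP06] relates two elements if eliminating them by related functions into any admissible relation gives related results. That relation is admissible and contains our generating pairs, so it contains ours. For the converse, eliminate into our relation using the introduction form, and apply the $\eta$-rule. ∎

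The constructions of [BMP06] therefore apply in $D$. In particular, its recursive types are initial dialgebras carried by $\omega$-algebraic domains.

### 2.6 Standard simple types

To obtain Reynolds' first condition in full, we enlarge the calculus. Add a base type $\mathsf{nat}$, interpreted in $\mathbf C$ by the flat domain of natural numbers. A *simple type* is one built from $\mathsf{nat}$ and $I$ by $\to$. On these types $\mathbf C$ is the standard stable semantics: $\mathbf C_{\sigma\to\tau}$ consists of all stable functions, in Berry's order.

Add countably many constants naming cliques of simple types, among them all finite cliques. Say that a closed term of type $I$ converges if it denotes $\top$ in $\mathbf C$. By Lemma 1.1, this agrees with the old notion on the old terms.

**Theorem 2.12.** *Theorem 2.11 holds for the enlarged calculus. Moreover, for simple $\sigma$ there are order isomorphisms $\mathbf C_\sigma\cong D_\sigma$ which preserve application and the denotations of closed terms.*

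*Proof.* Sections 2.1–2.4 apply without change, and give $D$.

Let $\sigma$ be simple and let $b\subseteq b'$ be finite cliques of $\sigma$. The map $I\to\sigma$ sending $\bot$ to $b$ and $\top$ to $b'$ has a finite trace, so a constant names it. Hence $b\le b'$ in $T$, and we may define a monotone map
$$\iota(c)=\bigvee\{b:b\subseteq c,\ b\text{ finite}\}\in D_\sigma .$$
For every pure test $k$, exactness gives $k^D(\iota c)=k^{\mathbf C}(c)$. By separation, $\iota(t^{\mathbf C})=t^D$ for closed $t$. For finite $b$ the test "$b\subseteq x$" is named by a constant, so $\iota$ reflects the order.

Stable tests preserve directed unions. They also preserve intersections of connected families, because the minimal subclique making a test true is the same at any two comparable cliques that pass it. By separation, $\iota$ preserves these joins and meets. Its image is therefore complete and contains $T_\sigma$, so $\iota$ is onto. It preserves application on finite cliques, which are definable, and hence everywhere by continuity.

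Interpret $\mathsf{nat}$ relationally by equality. By induction on simple $\sigma$, using (1) and the fact that $\mathbf C_{\sigma\to\tau}$ consists of functions, $\sigma[\,]$ is equality. So each new constant is related to itself, and Section 2.5 applies as before. ∎

## 3. Parallel convergence

In this section the calculus is $\mathrm{PILL}_Y^\vee$, and $T$ is its algebra of closed terms. We exhibit a map which acts as the identity below a certain element, although each of its finite approximations is nilpotent on a fixed test. No compact element below that element can then pass the test.

### 3.1 Programs on graphs

The type we use is
$$P=\textstyle\prod\beta.\ ((\beta\to I)\to I)\to(\beta\multimap\beta\multimap I)\to I .$$
A *structure* is a triple $s=(\tau,F,N)$, consisting of a closed type $\tau$ and elements $F:(\tau\to I)\to I$ and $N:\tau\multimap\tau\multimap I$. We write $z\langle s\rangle$ for $z\tau\cdot F\cdot N$, and $\forall_Fx.M$ for $F\cdot(\lambda x.M)$. On $P$ we define $\wedge$ and $\vee$ pointwise from the operations $;$ and $\vee$ on $I$.

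Graphs are undirected and have no loops. A structure in $\mathbf S$ *presents* a finite graph $G$ if there are elements $v_i$, indexed by the vertices of $G$, such that

* $F\cdot g=\top$ iff $g\cdot v_i=\top$ for all $i$;
* $Nv_iv_j=\top$ iff $i$ and $j$ are not adjacent.

For a graph $H$ with vertices $1,\dots,m$ and at least one edge, define closed terms of type $P$ by
$$\ell\langle s\rangle=\forall_Fx.\,Nxx,\qquad \mathrm{no}_H\langle s\rangle=\forall_Fx_1\dots\forall_Fx_m.\bigvee_{ij\in E(H)}Nx_ix_j .$$
If $s$ presents $G$, then $\ell\langle s\rangle=\top$. Also $\mathrm{no}_H\langle s\rangle=\top$ iff there is no homomorphism $H\to G$.

Next we define a structure $s*H=(\tau',F',N')$. Let $\mathbb N$ be the type of Church numerals and put $\tau'={!\tau}\otimes{!\tau}\otimes{!\mathbb N}$. Write $(x,y,w)$ for ${!x}\otimes{!y}\otimes{!w}$. For numerals $w,w'\in\{0,\dots,m\}$ we require
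$$F'\cdot g=\forall_Fx.\forall_Fy.\ \big(g\cdot(x,y,0);\ \dots\ ;g\cdot(x,y,m)\big),$$
$$N'(x,y,w)(x',y',w')=\begin{cases}Nxx'&\text{if }w=w'=0,\\ Nxy'\vee Nyx'&\text{if }w,w'\text{ are adjacent in }H,\\ \star&\text{otherwise.}\end{cases}$$
The term $N'$ is linear, since it opens each argument once.

Suppose $s$ presents a graph $G$ with an edge $ab$. Then $s*H$ presents a finite graph $G*H$. This graph contains a copy of $G$, on the vertices $(i,i,0)$, and a copy of $H$, on the vertices $(a,b,w)$ with $w\ge1$.

By Erdős' theorem [Erd59], there are finite graphs $H_n$ whose girth and chromatic number both exceed $n+1$. Exhaustive search makes the sequence computable. The calculus can program computable functions on numerals, with conditionals at every type. So there is a closed term $U:\mathbb N\to P\to P$ satisfying, in $\mathbf S$,
$$(U\cdot n\cdot z)\langle s\rangle=\mathrm{no}_{H_n}\langle s\rangle\ ;\ z\langle s*H_n\rangle .$$
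Here the nested quantifiers of $\mathrm{no}_{H_n}$ are produced by recursion on the number of vertices, keeping the variables bound so far in an environment of type $\mathbb N\to\beta$.

Let $f_z=\lambda r.\lambda n.\,(U\cdot n\cdot z)\vee(r\cdot(n+1))$, and define operations on $P$ by
$$\Psi(z)=z\wedge\ell,\qquad \Theta(z)=\Psi(z)\wedge\big(Y(\mathbb N\to P)\cdot f_z\cdot0\big),\qquad\Theta_n(z)=\Psi(z)\wedge\big(f_z^{\,n}(\Omega)\cdot0\big).$$
In every model, $\Theta$ is the pointwise join of the increasing chain $\Theta_n$. In $\mathbf S$, we have $\Theta_n(z)\langle s\rangle=\top$ iff $\Psi(z)\langle s\rangle=\top$ and $\mathrm{no}_{H_i}\langle s\rangle=z\langle s*H_i\rangle=\top$ for some $i<n$.

Fix a structure $s_2$, given by closed terms, which presents the graph with two vertices and one edge. One may take $\tau={!\mathbb N}$.

**Lemma 3.1.** *For every $n$, the closed term $\Theta_n^{n+1}(\ell)\langle s_2\rangle$ does not converge.*

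*Proof.* We work in $\mathbf S$ and prove the following by induction on $j$. If $s$ presents a graph $G$ with an edge, and $\Theta_n^j(\ell)\langle s\rangle=\top$, then at least $j$ of the indices $i<n$ are such that $H_i$ has no homomorphism to $G$.

The case $j=0$ is trivial. If $\Theta_n^{j+1}(\ell)\langle s\rangle=\top$, then for some $i<n$ the graph $H_i$ does not map to $G$, and $\Theta_n^j(\ell)\langle s*H_i\rangle=\top$. By induction there are $j$ indices whose graphs do not map to $G*H_i$. These graphs do not map to $G$ either, and none of the indices is $i$. This completes the induction.

For $j=n+1$ the conclusion is impossible. ∎

### 3.2 Simulations

Call a term *finite* if $Y$ occurs in it only within subterms $\Omega_\sigma$. In $\mathbf S$, every term is the join of the finite terms obtained by replacing $Y$ with $Y^n$.

Let $A$ and $B$ be algebras in which external equality holds, terms are strict in linear variables, $I$ is $\{\bot,\top\}$ and $\vee$ is join. Examples are $T$, $\mathbf S$ and ultrapowers of $\mathbf S$.

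A *simulation* is a relation $R\subseteq A_\tau\times B_{\tau'}$ which contains $(\bot,\bot)$, and contains $(\bot,b)$ whenever it contains some $(a,b)$. Simulations are closed under intersections and under inverse images along pairs of strict maps.

Define $\sigma[\vec\rho]$ by the clauses listed in Section 2.5, with simulations in place of admissible relations. Then $I[\vec\rho]$ is the order relation on $\{\bot,\top\}$, and (1) holds for the same reason as before.

**Lemma 3.2.** *Finite terms send related environments to related elements.*

*Proof.* Use induction on the term, treating $\Omega$ as a constant. It is related to itself because simulations contain $(\bot,\bot)$. The constant $\vee$ is related to itself by (1) and monotonicity. For a *let*, the pairs of principal arguments giving related results form a simulation, by strictness. This simulation contains the generating pairs, by the $\beta$-rule and the induction hypothesis. The other cases follow from the definitions and the $\beta$-rules. ∎

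### 3.3 A contextual equivalence

The next lemma sets two facts against each other. A structure can distinguish only boundedly many vertices, so it excludes graphs of large chromatic number. A program can inspect only boundedly many vertices at a time, so it cannot tell a graph of large girth from a bipartite one.

**Lemma 3.3.** *Let $z:P$ be a closed term, and let $s=(\tau,F,N)$ be a structure in $\mathbf S$ with $z\langle s\rangle=\ell\langle s\rangle=\top$. Then $\mathrm{no}_{H_n}\langle s\rangle=z\langle s*H_n\rangle=\top$ for some $n$.*

*Proof.* Elements of $\mathbf S_{\tau\to I}$ are the Scott-open subsets of the algebraic domain $\mathbf S_\tau$. Each is the directed union of the sets ${\uparrow}X$, where $X$ is a finite set of its compact elements. Continuity of $F$ therefore gives:

> $(\dagger)$ If $F\cdot g=\top$, there is a finite set $X$ on which $g$ is $\top$, such that $F\cdot g'=\top$ for every $g'$ that is $\top$ on $X$.

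Apply $(\dagger)$ to $g=\lambda x.Nxx$. If the chromatic number of $H$ exceeds $|X|$, every assignment of elements of $X$ to the vertices of $H$ gives two adjacent vertices the same value. The disjunction in $\mathrm{no}_H$ is then true. Using the property of $X$ once for each quantifier, we get $\mathrm{no}_H\langle s\rangle=\top$. So $\mathrm{no}_{H_n}\langle s\rangle=\top$ for all large $n$.

It remains to show that $z\langle s*H_n\rangle=\top$ for infinitely many $n$. Replacing $z$ by a finite approximation that is still true at $s$, we may assume $z$ is finite.

Fix a nonprincipal ultrafilter on the natural numbers, and let $B$ be the corresponding ultrapower of $\mathbf S$. The structures $s*H_n=(\tau',F_n',N_n')$ determine a structure $(\tau',F^*,N^*)$ in $B$. The ultraproduct $H^*$ of the graphs $H_n$ has no cycles, since their girths tend to infinity. Choose a proper colouring $h$ of $H^*$ by $0$ and $1$. Give the additional index $0$ the colour $h(0)=0$.

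Let $R\subseteq\mathbf S_\tau\times B_{\tau'}$ be the least simulation containing the pairs
$$(x,\,(x,y,w))\ \text{ if }h(w)=0,\qquad\qquad(y,\,(x,y,w))\ \text{ if }h(w)=1 .$$
Here $x,y$ range over $\mathbf S_\tau$, viewed as constant sequences on the right, and $w$ is $0$ or a vertex of $H^*$. All other pairs in $R$ have first component $\bot$.

*The elements $N$ and $N^*$ are related.* Suppose $u,u'$ are related to $b,b'$ and $Nuu'=\top$. By strictness, neither $u$ nor $u'$ is $\bot$. So both pairs are generators, say with $b=(x,y,w)$ and $b'=(x',y',w')$. If $w=w'=0$, then $(u,u')=(x,x')$. If $w,w'$ are adjacent, their colours differ, so $(u,u')$ is $(x,y')$ or $(y,x')$. In both cases, and trivially in the remaining one, $N^*bb'=\top$.

*The elements $F$ and $F^*$ are related.* Let $g$ be related to the class $g^*$ of a sequence $(g_n)$, and suppose $F\cdot g=\top$. Take $X$ as in $(\dagger)$. For all $x,y\in X$ and all $w$, the triple $(x,y,w)$ is related to $x$ or to $y$, so $g^*\cdot(x,y,w)=\top$.

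It follows that, for almost all $n$, we have $g_n\cdot(x,y,w)=\top$ for all $x,y\in X$ and all $w$ that are $0$ or vertices of $H_n$. Otherwise we could choose a failing triple for almost every $n$. As $X$ is finite, $x$ and $y$ would be constant on a set in the ultrafilter, giving a failing triple for $g^*$. Using the property of $X$ twice, $F'_n\cdot g_n=\top$ for almost all $n$.

By Lemma 3.2 and (1), $z\langle s\rangle=\top$ now implies $z\langle s*H_n\rangle=\top$ for almost all $n$. ∎

**Proposition 3.4.** *$\Psi\approx\Theta$.*

*Proof.* Put $\psi=\lambda z.\Psi(z)$ and $\theta=\lambda z.\Theta(z)$. In $\mathbf S$ we have $\theta\le\psi$, so every pure test that converges on $\theta$ converges on $\psi$.

For the converse, use simulations from $T$ to $T$. The term $\psi$ is finite, so it is related to itself. Suppose $z,z'$ are related, $s,s'$ are related structures, and $\Psi(z)\langle s\rangle=\top$. Then $\Psi(z')\langle s'\rangle=\top$. Lemmas 1.1 and 3.3 give $\Theta(z')\langle s'\rangle=\top$. By (1), this shows that $\psi$ is related to $\theta$.

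If $k(\psi)$ converges, then $k_0(\psi)$ converges for some finite approximation $k_0$ of $k$. By Lemma 3.2, $k_0(\theta)$ converges, and hence so does $k(\theta)$. ∎

### 3.4 Failure of algebraicity

**Theorem 3.5.** *Let $D$ be a model of $\mathrm{PILL}_Y^\vee$ which identifies contextually equivalent operations. If $D_P$ is algebraic, then $\star=\Omega_I$ in $D$. In particular, $\mathrm{PILL}_Y^\vee$ has no fully abstract model in algebraic domains.*

*Proof.* Let $a\le\ell$ be compact in $D_P$. The operations $z\wedge z$ and $z$ are equal in $\mathbf S$, so they are contextually equivalent and hence equal in $D$. By monotonicity and Proposition 3.4,
$$a=a\wedge a\le a\wedge\ell=\Psi(a)=\Theta(a)=\bigvee_n\Theta_n(a).$$
By compactness, $a\le\Theta_n(a)$ for some $n$. Iterating,
$$a\le\Theta_n^{n+1}(a)\le\Theta_n^{n+1}(\ell).$$
By Lemma 3.1, $\Theta_n^{n+1}(\ell)\langle s_2\rangle\approx\Omega_I$. In $D$, the element $\Omega_I$ is the least fixed point of the identity, so it is $\bot$. Hence $a\langle s_2\rangle=\bot$.

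If $D_P$ is algebraic, then $\ell$ is the directed join of these elements $a$. By continuity $\ell\langle s_2\rangle=\bot$. But $\ell\langle s_2\rangle\approx\star$. ∎

## 4. Conclusion

Algebraic domains, relational parametricity and full abstraction can be had together for $\mathrm{PILL}_Y$. The hypothesis that makes the construction work is stability, and Theorem 3.5 shows that it cannot be dropped: adding one first-order constant makes algebraicity incompatible with full abstraction.

The positive result has limits. Like Milner's model, $D$ is built from the syntax, and we do not claim that it is unique or effectively presented. Its type variables range over the countably many domains named by closed types. Its function types need not contain all stable functions, except at the simple types of Theorem 2.12. By Lemma 2.8 their order is contained in Berry's order, but we have not shown that the two always agree. We obtain L-domains and do not claim bounded completeness, which already fails for the stable order on the fully abstract model of PCF [Mül12].

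Two questions remain. We do not know whether the sequential calculus has an algebraic fully abstract model whose function types are ordered pointwise. Nor do we know whether Theorem 3.5 extends from algebraic to continuous domains.
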